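\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Bez}{\operatorname{Bez}}

\title{Generic spherical unitary dual for Hermitian groups and for $\Sp(p,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the spherical principal series is irreducible and
unitary for \(\SU(p,q)\), \(\Sp(p,q)\) and \(\SO^*(2N)\), in every rank,
and for the other non-split simple groups of Hermitian type. The answer
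is an explicit list of parity conditions and inequalities. The proof
adapts Ciubotaru's method for Chevalley groups. The reflection
representation and its close relatives control the first reducibility
walls. The higher walls, which the graded affine Hecke algebra does not
see, are controlled by the symmetric powers of the permutation
representation. On these we identify the invariant form with Gustafson's
Mellin--Barnes integral, and unitarity forces the residues of that
integral to be positive. Unlike in the split case, the unitary set is in
general strictly smaller than that of the Hecke algebra.
\end{abstract}

\maketitle

\section*{Introduction}

Let \(G\) be a connected simple real Lie group with finite center. A real
parameter \(\nu\) defines a spherical principal series representation,
and we call \(\nu\) \emph{generic} if that representation is irreducible.
The generic parameters for which it is unitarizable form the spherical
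complementary series. Kostant \cite{Kostant} found this set in real rank
one. We find it for the groups in the following table, which include, up
to local isomorphism, all non-split groups of Hermitian type.
\[
\begin{array}{l|c|ccc|c}
G&\text{rank}&k&m_1&m_2&a\\ \hline
\SU(n,n+d),\ d\ge0&n&1&2d&1&(d+1)/2\\
\Sp(n,n)&n&2&0&3&3/2\\
\Sp(n,n+d),\ d\ge1&n&2&4d&3&d+1/2\\
\SO^*(4n+2)&n&2&4&1&3/2\\
E_{6(-14)}&2&3&8&1&5/2\\ \hline
\SO^*(4n)&n&2&0&1&1/2\\
E_{7(-25)}&3&4&0&1&1/2\\
\SO_0(2,q),\ q\ge5&2&(q-2)/2&0&1&1/2
\end{array}
\]
The rank is always denoted by \(n\). The restricted roots are
\(\pm e_i\pm e_j\), \(\pm e_i\) and \(\pm2e_i\), with multiplicities
\(2k\), \(m_1\) and \(m_2\). Write
\[
 \nu=2\sum_i x_ie_i,\qquad s=k/2,\qquad \NN=\{0,1,2,\ldots\}.
\]
Then \(x\) is generic exactly when it lies on none of the \emph{walls}
\[
 |x_i\pm x_j|\in k+\NN\quad(i\ne j),\qquad |x_i|\in a+\NN .
\]
We may assume that \(x\) is dominant: \(x_1\ge\cdots\ge x_n\ge0\). For each
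\(c\in k+\NN\), the roots \(e_i\pm e_j\) with \(x_i\pm x_j>c\) form an
upper ideal. The length of its \(i\)-th row is
\[
 N_c(i)=\#\{(j,\pm):\ j>i,\ x_i\pm x_j>c\}.
\]

\medskip

\noindent\textbf{Theorem A (classification).}
\emph{Let \(G\) be in the upper block of the table. A generic dominant
parameter \(x\) is unitary if and only if}
\begin{enumerate}
\item[(A1)] \(x_1<a\);
\item[(A2)] \(N_c(i)\) \emph{is even for every \(i\) and every
\(c\in k+\NN\);}
\item[(A3)] \(x_2-s\le\dist(x_1-s,\ZZ)\), \emph{when \(n\ge2\).}
\end{enumerate}

\medskip

\noindent\textbf{Theorem B (tube type with \(k>1\)).}
\emph{Let \(G\) be in the lower block of the table. A generic dominant
parameter \(x\) is unitary if and only if}
\begin{enumerate}
\item[(B1)] \(x_1<k-\frac12\);
\item[(B2)] \(N_k(i)\) \emph{is even for every \(i\);}
\item[(B3)] \emph{for every \(c\in\frac12+\NN\), an even number of the
\(x_i\) exceed \(c\).}
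\end{enumerate}

\medskip

\noindent\textbf{Corollary C (comparison with the Hecke algebra).}
\emph{Let \(G=\SU(n,n+d)\) or \(\Sp(n,n+d)\), with \(n\ge2\). A generic
dominant unitary parameter satisfies \(x_2\le(k+1)/2\), however large
\(d\) is. It is also unitary for the graded affine Hecke algebra attached
to \(G\). For \(d\ge3\), that algebra has unitary parameters which are
generic but not unitary for \(G\).}

\medskip

The spherical complementary series is known for the general linear
groups \cite{Vogan}, for the complex classical groups \cite{Ba89}, and
for the split groups \cite{Ba10,BC,Ci}. For the groups in our table, the
closest earlier work is that of Knapp and Speh on \(\SU(N,2)\) \cite{KS}
and that of Bang-Jensen on integral infinitesimal characters \cite{BJ}.
The algorithm of \cite{ALTV} decides unitarity for any one
representation, but gives no formula for an infinite family. To our
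knowledge, no description in arbitrary rank was available for
\(\Sp(p,q)\), for \(\SO^*(2N)\), or for \(\SU(p,q)\) with \(|p-q|\ge2\).
These three families are the new content of the paper. We do not treat
reducible principal series, the groups \(\SO(p,q)\) of rank at least
three, or the groups with restricted root system \(F_4\).

Our strategy comes from Ciubotaru's paper on Chevalley groups \cite{Ci}.
There, Cri\c san's signature formula turns positivity on the reflection
representation into a parity condition on a root ideal. Yu's two-wall
moves then remove roots in pairs, and the symmetric square rules out the
nonempty ideals that admit no move. All three steps have counterparts
below, and we prove what we need directly.

The new difficulty is that a non-split group has unitary parameters
beyond many walls \(c\in k+\NN\). A small \(K\)-type sees only the first
few of them, so the symmetric square cannot suffice. We use all symmetric
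powers of the permutation representation at once. They form an open
\(\mathfrak{sl}_2\) spin chain, on which the invariant form is an integral
against an explicit signed measure. The signs of its atoms give (A2), and
the interaction of two atoms gives (A3).

Several ingredients are borrowed. The use of \(K\)-types on which the
intertwiners are Hecke algebra operators is due to Barbasch and Vogan
(see \cite{Ba10}) and to Oda \cite{Oda}. For \(c=k\) and \(x_1<k\),
condition (A2) is the parity condition of \cite{BM,Ba10}. The same parity
occurs in the theory of generalized Hurwitz polynomials \cite{Tyaglov}.
The double-row operator of Section~\ref{sec:chain} is Sklyanin's
\cite{Sklyanin}, and Yangians were related to intertwining operators of
classical groups in \cite{KN}. The connection between the open chain and
Gustafson's integral, in the range where the measure has no atoms, is due
to Derkachov, Korchemsky and Manashov \cite{DKM,DM}.

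Section~\ref{sec:prelim} fixes notation and gives two moves that
preserve unitarity. Section~\ref{sec:reflection} deals with the first
walls, and Sections~\ref{sec:chain} and~\ref{sec:gustafson} with the
higher ones. Section~\ref{sec:reduction} shows that the moves reach every
parameter that passes these tests. The last section assembles the proofs
and gives examples.

\section{Spherical intertwiners, cells, and two moves}
\label{sec:prelim}

Fix a Cartan decomposition \(\mathfrak g=\mathfrak k\oplus\mathfrak p\) and
a maximal abelian subspace \(\mathfrak a\subset\mathfrak p\), and let \(M\)
be the centralizer of \(\mathfrak a\) in \(K\). Realize the spherical
principal series \(I(x)\) on the \(K\)-finite functions on \(K/M\). The
center of \(G\) acts trivially, so only \(\mathfrak g\) matters. The facts
recalled before Lemma~\ref{lem:moves} are standard
\cite{Kostant,JW,Knapp}.

The simple reflections are the transpositions
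\(\sigma_1,\ldots,\sigma_{n-1}\) and the sign change \(\sigma_n\) of the
last coordinate. Let \(G_i\) be the corresponding rank-one subgroups, and
put \(K_i=K\cap G_i\) and \(M_i=M\cap G_i\). The normalized intertwiner
\(R_i:I(x)\to I(\sigma_ix)\) is a right convolution over \(K_i\).
Equivalently, for each finite-dimensional unitary \(K\)-module \(E\), it is
an operator on \(E^M\) that is scalar on each \(K_i\)-isotypic part. The
scalar on the trivial type is \(1\).

For \(i<n\), the space \(K_i/M_i\) is the sphere \(S^{2k}\). The scalar on
harmonics of degree \(j\) is
\[
 r_j(\lambda)=\prod_{l=0}^{j-1}\frac{k+l-\lambda}{k+l+\lambda},
 \qquad \lambda=x_i-x_{i+1}.                              \tag{1.1}
\]
If \(m_1=0\), the same formula holds for \(i=n\), with \((k,\lambda)\)
replaced by \((m_2/2,x_n)\). If \(m_1>0\), then \(G_n\) is locally
\(\SU(t+1,1)\) or \(\Sp(t+1,1)\) for some \(t\ge1\). Put
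\[
 b=\frac{m_1}4+\frac{m_2}2,\qquad b'=\frac{m_1}4+\frac12 .
\]
On \(\mathfrak p\cap\mathfrak g_n\), and (if \(m_1>0\)) on the traceless
Hermitian matrices of size \(t+1\), the scalars of \(R_n\) are respectively
\[
 \frac{b-x_n}{b+x_n}\qquad\text{and}\qquad
 \frac{(b-x_n)(b'-x_n)}{(b+x_n)(b'+x_n)}.                 \tag{1.2}
\]
We have \(a=b\), except for \(\Sp(n,n+d)\) with \(d\ge1\), where
\(a=b'=b-1\).

For dominant \(x\), compose the \(R_i\) along a reduced word for
\(w_0=-1\). The result \(A(x):I(x)\to I(-x)\) is Hermitian for the
\(L^2\) product, fixes the constant function, and is continuous in \(x\).
It is invertible for generic \(x\), and such an \(x\) is unitary if and
only if \(A(x)\) is positive definite. Hence unitarity is constant on each
\emph{cell}, by which we mean a component of the closed dominant chamber
with the walls removed. The numbers \(N_c(i)\) are also constant on cells.
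The \emph{fundamental cell} is the one containing \(0\). It is unitary
because \(A(0)=1\).

We say that \(x\) is in \emph{general position} if
\(x_1>\cdots>x_n>0\) and none of the numbers \(4x_i\) and
\(2(x_i\pm x_j)\), \(i\neq j\), is an integer. Such points are dense in
every cell.

The following lemma takes the place of Yu's two-wall move. The rank
\(n-1\) and rank \(n-2\) groups in it are the Levi factors of \(G\) with
the same multiplicities \(2k,m_1,m_2\). The empty parameter is unitary.

\begin{lemma}[two moves]\label{lem:moves}
Let \(x\) be generic and dominant. Suppose that \(x'\) is obtained from
\(x\) by deleting either a coordinate equal to \(0\), or two equal
coordinates smaller than \(s\). If \(x'\) is unitary, then so is \(x\).
\end{lemma}

\begin{proof}
Up to the Weyl group, \(x\) is \((0,x')\) or \((y,-y,x')\) with
\(0\le2y<k\). In the second case \((y,-y)\) lies in the fundamental cell of
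\(G_1\). In both cases \(I(x)\) is therefore induced from a unitary
representation of a Levi subgroup.
\end{proof}

\section{The reflection test}
\label{sec:reflection}

Let \(g(u)=g_2u^2+g_1u+g_0\) be a monic real polynomial of degree at most
two. Let \(E_g\) have an orthogonal basis \(f_1,\ldots,f_n\) with
\((f_i,f_i)=k\). If \(\deg g=2\), assume \(g_1>0\) and add one more
orthogonal basis vector \(f_0\), with \((f_0,f_0)=g_1\). Define operators
on \(E_g\) as follows. For \(i<n\),
\[
 R_i=\frac{k+\lambda\sigma_i}{k+\lambda},\qquad
 \lambda=x_i-x_{i+1},                                     \tag{2.1}
\]
where \(\sigma_i\) exchanges \(f_i\) and \(f_{i+1}\). The operator \(R_n\)
multiplies one vector by \(g(s-x_n)/g(s+x_n)\) and fixes its orthogonal
complement. That vector is \(f_n\) if \(\deg g\le1\), and it is
\(g_1f_n-kf_0\) if \(\deg g=2\).

\begin{lemma}[test modules]\label{lem:tests}
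In each of the following cases, \(E_g\) with these operators is a subspace
of \(E^M\) for some unitary \(K\)-module \(E\):
\begin{enumerate}
\item \(g=u+b-s\), for every \(G\) in the table;
\item \(g=1\), for \(\SU(n,n+d)\), \(\Sp(n,n+d)\), and the lower block;
\item \(g=(u+b-s)(u+b'-s)\), for \(\Sp(n,n+d)\) with \(d\ge1\),
\(\SO^*(4n+2)\), and \(E_{6(-14)}\).
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the reflection representation
\(\mathfrak a\subset\mathfrak p\). The group \(K_i\) fixes the kernel of the
\(i\)-th simple root, and the coroot lies in
\(\mathfrak p\cap\mathfrak g_i\). For \(i<n\), the latter is the space of
harmonics of degree one. Now use (1.1) and (1.2).

For \(\SU\) and \(\Sp\) we have
\(K\subset U(n,\mathbb F)\times U(n+d,\mathbb F)\), with
\(\mathbb F=\mathbb C\) or \(\mathbb H\). For \(i<n\), the group \(K_i\)
acts on coordinates \(i,i+1\) of both factors. The group \(K_n\) acts on
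coordinate \(n\) of the first factor, and on coordinate \(n\) and the last
\(d\) coordinates of the second. For (2), take the diagonal matrix units
\(f_i\) in the Hermitian matrices of size \(n\). For (3), use Hermitian
matrices of size \(n+d\), and let \(f_0\) be the projection onto the last
\(d\) coordinates. The ratio of squared norms is \(d=g_1/k\), as required.

In the remaining cases \(G\) is Hermitian, and we take
\(E=\mathfrak k_{\mathbb C}\). The central element of \(\mathfrak k\) that
gives the complex structure is an orthogonal sum \(f_0+f_1+\cdots+f_n\).
Here \(f_i\) is the compact generator of the \(\mathfrak{sl}_2\) attached to
\(2e_i\), and \(f_0\) is central in \(\mathfrak m\). These vectors are fixed
by \(M\), and for \(i<n\) the reflection \(\sigma_i\) exchanges \(f_i\) and
\(f_{i+1}\) and fixes the others. The coroot of \(e_i-e_{i+1}\) has
eigenvalues of absolute value at most \(2\) on \(\mathfrak g\). So only
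harmonics of degree \(0\) and \(1\) occur, and (2.1) follows.

In the lower block \(f_0=0\), and \(K_n=\exp\mathbb Rf_n\) fixes every
\(f_i\). This gives (2). For \(\SO^*(4n+2)\) and \(E_{6(-14)}\) we have
\(\mathfrak g_n=\mathfrak{su}(t+1,1)\), with \(t=2\) and \(t=4\). The center
of \(\mathfrak m\) is one-dimensional and lies in \(\mathfrak g_n\). Thus
\(K_n\) fixes \(f_1,\ldots,f_{n-1}\), the vector \(f_n+f_0\) spans the
center of \(\mathfrak k_n\), and the line orthogonal to it in the span of
\(f_n,f_0\) lies in \(\mathfrak{su}(t+1)\). Computing in
\(\mathfrak{su}(t+1,1)\) gives \((f_0,f_0)/(f_n,f_n)=t/(t+2)\). This equals
\(g_1/k=(2b-k)/k\) in both cases, and (1.2) gives (3).
\end{proof}

\begin{proposition}[row parity]\label{prop:parity}
Let \(x\) be in general position, and let \(g\) be as in
Lemma~\ref{lem:tests}. If \(A(x)\) is positive on \(E_g\), then
\[
 (-1)^{N_k(i)}\,g(x_i-s)\,g(s-x_i)>0\qquad\text{whenever }x_i>s.
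                                                          \tag{2.2}
\]
\end{proposition}

\begin{proof}
Put
\begin{align*}
 \Lambda_x(u)&=\prod_j(u+s+x_j),\qquad
 \tau_x(u)=\sum_{i=1}^nf_i\prod_{j<i}(u+s+x_j)\prod_{j>i}(u-s+x_j),\\
 \Phi_x(u)&=\frac{g(-u)\Lambda_x(-u)\tau_x(u)-g(u)\Lambda_x(u)\tau_x(-u)}{2u}
            +g_2\Lambda_x(u)\Lambda_x(-u)f_0 .
\end{align*}
We claim that \(R_i\Phi_x=\Phi_{\sigma_ix}\) for all \(i\).

For \(i<n\), the part of \(\tau_x\) involving \(f_i,f_{i+1}\) is a multiple
of
\[
 (u-s+x_{i+1})(f_i+f_{i+1})+(k+\lambda)f_{i+1}.
\]
The operator \(R_i\) replaces the last term by
\(kf_{i+1}+\lambda f_i\). Hence \(R_i\tau_x=\tau_{\sigma_ix}\), and the
claim follows.

For \(i=n\), note that the coefficients of \(f_1,\ldots,f_{n-1}\) in
\(\Phi_x\) are even in \(x_n\). With \(\alpha=s+x_n\), the rest of
\(\Phi_x\) is a scalar independent of \(x_n\) times
\[
 -(g_2u^2+g_1\alpha+g_0)f_n+g_2(\alpha^2-u^2)f_0 .
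\]
If \(g_2=0\), this is \(-g(\alpha)f_n\). If \(g_2=1\), the difference of its
two coefficients is \(g(\alpha)\), and its scalar product with \(f_n+f_0\)
depends on \(x_n\) only through \(\alpha^2-k\alpha=x_n^2-s^2\). This proves
the claim, and so \(A(x)\Phi_x=\Phi_{-x}\).

Next,
\((u+s-x_j)(w+s+x_j)-(u-s-x_j)(w-s+x_j)=k(u+w)\). The scalar product of the
vectors \(\tau\) therefore telescopes:
\[
 (\tau_{-x}(u),\tau_x(w))
 =\frac{\Lambda_{-x}(u)\Lambda_x(w)-\Lambda_x(-u)\Lambda_{-x}(-w)}{u+w}.
\]
For a polynomial \(h\), put
\[
 \Bez_h(u,w)=\frac1{4uw}\left(\frac{h(u)h(w)-h(-u)h(-w)}{u+w}
             +\frac{h(-u)h(w)-h(u)h(-w)}{u-w}\right).
\]
Take \(h=g\Lambda_x\Lambda_{-x}\). Expanding gives, for real \(u,w\),
\[
 (\Phi_{-x}(u),\Phi_x(w))=\Bez_h(u,w)+\bigl(g_1g_2-\Bez_g(u,w)\bigr)
 \Lambda_{-x}(u)\Lambda_{-x}(-u)\Lambda_x(w)\Lambda_x(-w).
\]
Since \(\Bez_g=g_1g_2\), we obtain
\[
                (A(x)\Phi_x(u),\Phi_x(w))=\Bez_h(u,w).     \tag{2.3}
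\]

Let \(\mu=x_i-s>0\). Then \(h(\mu)=0\), while \(h(-\mu)\ne0\) by general
position. Thus
\[
 0\le\Bez_h(\mu,\mu)
  =-\frac1{4\mu^2}\left(\frac{h(-\mu)^2}{2\mu}+h(-\mu)h'(\mu)\right),
\]
and so \(h(-\mu)h'(\mu)<0\). This number is the derivative at \(\mu\) of
\[
 h(u)h(-u)=g(u)g(-u)\prod_j\bigl((x_j+s)^2-u^2\bigr)\bigl((x_j-s)^2-u^2\bigr).
\]
The vanishing factor has derivative \(-2\mu\), and the other factors with
\(j\le i\) are positive at \(\mu\). For \(j>i\), the first factor is negative
exactly when \(x_i-x_j>k\), and the second exactly when \(x_i+x_j>k\). This
gives (2.2).
\end{proof}

\begin{corollary}[the first walls]\label{cor:first}
If \(x\) is generic, dominant and unitary, then every \(N_k(i)\) is even.
Moreover \(x_1<a\) in the upper block, and \(x_1<k-\frac12\) in the lower
block.
\end{corollary}

\begin{proof}
We may assume general position. The bounds remain strict on the whole
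cell, because \(x_1\) can always be increased slightly within it. If
\(x_i<s\), then \(N_k(i)=0\) and \(x_i\) satisfies the stated bound.

Let \(x_i>s\). Apply (2.2) with \(g=1\), or with \(g=(u+b-s)^2\) for
\(\SO^*(4n+2)\) and \(E_{6(-14)}\). It shows that \(N_k(i)\) is even. The
choice \(g=u+b-s\) now gives
\[
                      (x_i+b-k)(b-x_i)>0 .
\]
In the upper block \(b\ge s\), so \(x_i<b\). In the lower block
\(b=\frac12<s\), so \(x_i<k-\frac12\). For \(\Sp(n,n+d)\) with \(d\ge1\),
case (3) of Lemma~\ref{lem:tests} gives the displayed inequality with
\(b'\) in place of \(b\). Hence \(x_i<b'=a\).
\end{proof}

\section{Symmetric powers and the open spin chain}
\label{sec:chain}

In this section and the next, \(G=\SU(n,n+d)\) or \(\Sp(n,n+d)\), with
\(n\ge2\). We now regard \(f_i\) as the function \(|\kappa_{1i}|^2\) on
\(K/M\), where \(\kappa\in U(n,\mathbb F)\) is the first component of an
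element of \(K\). Put \(F=f_1+\cdots+f_n\). The functions \(f_i\) generate
\[
                 \mathcal P=\mathbb R[f_1,\ldots,f_n]/(F-1).
\]
The elements of degree at most \(\ell\) form the \(\ell\)-th symmetric power
of the permutation representation. Haar measure induces the Dirichlet
probability measure on the simplex, with density proportional to
\(\prod f_i^{k-1}\).

The operator \(R_n\) is the identity on \(\mathcal P\). For \(i<n\), put
\[
 v_j=\sum_{l+m=j}\frac{(-1)^lf_i^lf_{i+1}^m}{l!\,(k)_l\,m!\,(k)_m},
\]
where \((k)_l\) is the rising factorial. Up to a constant, \(v_j\) is
\((f_i+f_{i+1})^j\) times the Jacobi polynomial \(P_j^{(k-1,k-1)}\) evaluated
at \((f_{i+1}-f_i)/(f_i+f_{i+1})\). On each coset of \(K_i\) it is therefore
a zonal harmonic of degree \(j\). So \(R_i\) acts by \(r_j(\lambda)\) on the
product of \(v_j\) with any polynomial in \(f_i+f_{i+1}\) and the remaining
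variables. These products span \(\mathcal P\).

For real parameters \(\alpha_i,\beta_i\), put
\[
 k_i=\alpha_i+\beta_i,\qquad \theta_i=f_i\partial_i,\qquad
 D_i=f_i\partial_i^2+k_i\partial_i,
\]
and define matrices of operators on \(\mathbb R[f_1,\ldots,f_n]\) by
\[
 L_i(u)=\begin{pmatrix}u+\alpha_i+\theta_i&f_i\\
                       -D_i&u-\beta_i-\theta_i\end{pmatrix},
 \qquad T(u)=L_1(u)\cdots L_n(u).
\]
The entries of \(L_i(0)\) satisfy the relations of \(\mathfrak{gl}_2\). Hence
\(T\) satisfies the Yangian relations \cite[Ch.~1]{Molev}
\[
 (u-w)[T_{ij}(u),T_{lm}(w)]=T_{lj}(u)T_{im}(w)-T_{lj}(w)T_{im}(u). \tag{3.1}
\]
Define
\[
 B(u)=\frac{(-1)^n}{2u}
      \bigl(T_{12}(u)T_{11}(-u)-T_{12}(-u)T_{11}(u)\bigr).  \tag{3.2}
\]
It is a polynomial of degree at most \(n-1\) in \(u^2\), and it raises the
degree in the \(f_i\) by one. We write \(B_x\) when \(\alpha_i=s+x_i\) and
\(\beta_i=s-x_i\).

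\begin{lemma}[invariance]\label{lem:invariance}
For real \(u\) and dominant \(x\), the operator \(B_x(u)\) descends to
\(\mathcal P\). Its adjoint there is \(B_{-x}(u)\), and
\(A(x)B_x(u)=B_{-x}(u)A(x)\).
\end{lemma}

\begin{proof}
The leading coefficient of \(T_{12}\) is \(F\). By (3.1), the operators
\(T_{12}(u)\) commute with one another, and \([F,T_{11}(u)]=-T_{12}(u)\). So
\(B(u)\) commutes with \(F\) and descends to \(\mathcal P\).

Write \(L_i(u)=u+x_i+S_i\), where the matrix \(S_i\) is traceless and
independent of \(x\). By (3.1),
\[
 (2u+1)B_x(u)=(-1)^n\bigl(T_{12}(u)T_{11}(-u)-T_{11}(u)T_{12}(-u)\bigr).
\]
The right side is the \((1,2)\) entry of \((-1)^nT(u)\) times the adjugate of
\(T(-u)\). That product equals
\[
 (u+x_1+S_1)\cdots(u+x_n+S_n)\,(u-x_n+S_n)\cdots(u-x_1+S_1).   \tag{3.3}
\]

Consider the measure \(\prod f_i^{k-1}df_i\) on the positive orthant. The
operators \(f_i\) and \(D_i\) are symmetric for it, and \(\theta_i+s\) is
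skew. Taking adjoints of entries thus reflects each factor of (3.3) in its
antidiagonal. So the adjoint of the \((1,2)\) entry of (3.3) is the
\((1,2)\) entry of the reversed product, which is (3.3) for \(-x\). Since
\(B\) commutes with \(e^{-F}\), we get
\[
 \int(B_x\phi)\,\psi\,e^{-F}\prod f_i^{k-1}df_i
 =\int\phi\,(B_{-x}\psi)\,e^{-F}\prod f_i^{k-1}df_i
\]
for polynomials \(\phi,\psi\). There are no boundary terms, because
\(k>0\). For homogeneous \(\phi,\psi\), the two sides are the same multiple
of the corresponding integrals over the simplex. This proves the adjointness.

The two middle factors of (3.3) commute, so
\(B_x=B_{\sigma_nx}\). Now let \(i<n\). For generic \(\lambda\) there is an
operator on \(\mathbb R[f_i,f_{i+1}]\) that fixes \(1\) and intertwines
\(L_iL_{i+1}\) with the same product for \(\sigma_ix\). Indeed, the two
Yangian modules are irreducible with the same highest weight
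\cite{KRS}, \cite[\S3.3]{Molev}. This operator commutes with the diagonal
\(\mathfrak{sl}_2\), so it is a scalar on the submodule generated by
\(v_j\). We have \(D_iv_j=-v_{j-1}\) and \(D_{i+1}v_j=v_{j-1}\), whence
\[
             (L_iL_{i+1})_{21}\,v_j=(k+j-1-\lambda)\,v_{j-1}.
\]
The scalar is therefore \(r_j(\lambda)\), and the operator is \(R_i\). By
continuity \(R_iB_x=B_{\sigma_ix}R_i\) for all \(\lambda\ge0\). Composing
along a reduced word gives the last assertion.
\end{proof}

For positive \(\alpha_i,\beta_i\), let
\(\Xi_{\alpha,\beta}(z_1,\ldots,z_\ell)\) be the integral of
\(B(z_1)\cdots B(z_\ell)1\) against the Dirichlet probability measure with
density proportional to \(\prod f_i^{k_i-1}\). Put \(\Sigma=\sum_ik_i\).

\begin{lemma}[recursion]\label{lem:recursion}
Let \(\alpha^+\) be obtained from \(\alpha\) by adding \(1\) to
\(\alpha_i\). Then
\[
 \Xi_{\alpha,\beta}(z_1,\ldots,z_{\ell-1},\alpha_i)
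 =\frac1\Sigma\prod_{j\ne i}(\alpha_i+\alpha_j)\prod_j(\alpha_i+\beta_j)\;
  \Xi_{\alpha^+,\beta}(z_1,\ldots,z_{\ell-1}).             \tag{3.4}
\]
\end{lemma}

\begin{proof}
First let \(i=1\). We have
\[
 T_{11}(u)1=\prod_j(u+\alpha_j),\qquad
 T_{12}(u)1=\sum_lf_l\prod_{j<l}(u+\alpha_j)\prod_{j>l}(u-\beta_j).
\]
By (3.2), it follows that
\[
 B(\alpha_1)1=f_1\prod_{j>1}(\alpha_1+\alpha_j)(\alpha_1+\beta_j).
\]
The operators \(T_{11}\) and \(T_{12}\) involve only the first row of
\(L_1\). Moving \(f_1\) to the left of \(B(z)\) therefore replaces
\(\alpha_1\) by \(\alpha_1+1\). Finally, \(f_1\) times the Dirichlet measure
is \(k_1/\Sigma\) times the Dirichlet measure with \(k_1+1\) in place of
\(k_1\). This proves (3.4) for \(i=1\).

It remains to show that \(\Xi\) is symmetric in \(\alpha_1,\ldots,\alpha_n\).
Put \(D=\sum D_j\). For a monomial \(f^m\) of degree \(\ell\), the Dirichlet
integral is
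\[
   \frac{\prod_j(k_j)_{m_j}}{(\Sigma)_\ell}
   =\frac{D^\ell f^m}{\ell!\,(\Sigma)_\ell}.
\]
Here \(-D\) is the leading coefficient of \(T_{21}\). So
\(\ell!\,(\Sigma)_\ell\,\Xi\) is the scalar by which a fixed element of the
Yangian acts on \(1\). This vector is killed by \(T_{21}\). By the
Poincar\'e--Birkhoff--Witt theorem, the scalar depends only on the
eigenvalues \(\prod(u+\alpha_j)\) and \(\prod(u-\beta_j)\) of \(T_{11}\) and
\(T_{22}\). These are symmetric in the \(\alpha_j\).
\end{proof}

\section{Gustafson's integral and the higher walls}
\label{sec:gustafson}

Put \(r=n-1\), and list the \(\alpha_i\) and \(\beta_i\) together as
\(\gamma_1,\ldots,\gamma_{2n}\). A sign \(\pm\) inside a gamma function
denotes the product over both choices. Define
\begin{align*}
 W(u)&=\frac{\prod_l\Gamma(\gamma_l\pm u)}{\Gamma(\pm2u)},\qquad\qquad
 Z=\frac{r!\,\prod_{l<m}\Gamma(\gamma_l+\gamma_m)}{\Gamma(\Sigma)},\\
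 \Delta(u)&=\prod_{i<j}\frac1{\Gamma(\pm u_i\pm u_j)}
  =\prod_{i<j}\frac{(u_i^2-u_j^2)(\sin^2\pi u_i-\sin^2\pi u_j)}{\pi^2}.
\end{align*}
For a symmetric polynomial \(\phi\) in \(r\) variables, put
\[
 \mathcal G_\gamma(\phi)=\frac1Z\int_{C^r}\phi(u_1^2,\ldots,u_r^2)\,
        \Delta(u)\prod_{j=1}^r\frac{W(u_j)\,du_j}{4\pi\sqrt{-1}} . \tag{4.1}
\]
The contour \(C\) is the imaginary axis, deformed to keep the poles of the
\(\Gamma(\gamma_l+u)\) on its left and those of the \(\Gamma(\gamma_l-u)\) on
its right. By Stirling's formula, the integrand decays like
\(e^{-2\pi|u_j|}\) in each variable, up to a power of \(|u_j|\). Gustafson's
theorem \cite{Gustafson} (see also \cite{DM}) states that
\(\mathcal G_\gamma(1)=1\).

\begin{proposition}[integral formula]\label{prop:integral}
Let \(x\) be unitary and in general position, and let
\(\gamma=(s\pm x_i)_i\). Then \(\mathcal G_\gamma(\phi^2)\ge0\) for every real
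symmetric polynomial \(\phi\).
\end{proposition}

\begin{proof}
Put \(\phi_z=\prod_j(z^2-u_j^2)\). We first show, for all positive
parameters, that
\[
 \Xi_{\alpha,\beta}(z_1,\ldots,z_\ell)
   =\mathcal G_\gamma(\phi_{z_1}\cdots\phi_{z_\ell}).       \tag{4.2}
\]
For \(\ell=0\) this is Gustafson's theorem. Multiplying the integrand of
(4.1) by \(\phi_{\alpha_i}\) replaces \(\alpha_i\) by \(\alpha_i+1\) in \(W\).
This replacement multiplies \(Z\) by the factor in (3.4). By
Lemma~\ref{lem:recursion} and induction, the two sides of (4.2) agree at
\(z_\ell=\alpha_1,\ldots,\alpha_n\). Both have degree at most \(n-1\) in
\(z_\ell^2\). They are therefore equal when the \(\alpha_i\) are distinct,
and then always by continuity.

Now take \(\gamma=(s\pm x_i)_i\). The left side of (4.2) is a polynomial in
\(x\). By analytic continuation, (4.2) holds whenever the contour exists,
in particular at \(\pm x\) for \(x\) in general position. The right side is
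the same for \(x\) and \(-x\). For real \(z_i,w_j\),
Lemma~\ref{lem:invariance} gives
\[
 \bigl(A(x)B_x(z_1)\cdots B_x(z_\ell)1,\ B_x(w_1)\cdots B_x(w_m)1\bigr)
 =\mathcal G_\gamma(\phi_{z_1}\cdots\phi_{z_\ell}\,\phi_{w_1}\cdots\phi_{w_m}).
\]
The \(\phi_z\) span the elementary symmetric polynomials, so their products
span all symmetric polynomials. Since \(A(x)\) is positive, the proposition
follows.
\end{proof}

\begin{proposition}[the higher walls]\label{prop:higher}
A generic dominant unitary parameter satisfies \emph{(A2)} and \emph{(A3)}.
\end{proposition}

\begin{proof}
Condition (A2) is constant on cells and (A3) is closed, so we may assume
general position.

If \(n=2\), then \(A(x)\) acts on \(v_j\) by \(r_j(x_1-x_2)\,r_j(x_1+x_2)\).
Positivity for every \(j\) is (A2). It implies that \(x_1+x_2<k\) or
\(2x_2<1\). In either case \(x_2<s\), and (A3) holds. From now on
\(n\ge3\), so \(r\ge2\).

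Move each contour in (4.1) to the imaginary axis. The poles crossed are
\(\pm\mu\), where
\[
                 \mu=x_i-s-j>0,\qquad j\in\NN ,            \tag{4.3}
\]
and they are simple. Since \(\Delta\) is entire, \(\mathcal G_\gamma\) is
integration against the signed measure
\[
                     Z^{-1}\Delta\;\omega^{\otimes r}       \tag{4.4}
\]
in the variables \(y_j=u_j^2\). Here \(\omega\) has a positive density on
\(y<0\), and an atom of mass \(\operatorname{Res}_{u=\mu}W\) at \(y=\mu^2\)
for each \(\mu\) in (4.3).

We claim that (4.4) is nonnegative. In the variables
\(\pm\sqrt{x_1^2-y_j}\), its total variation has a finite exponential
moment. Polynomials are therefore dense in the corresponding \(L^2\) space.
Averaging over signs and permutations shows that symmetric polynomials in
the \(y_j\) are dense among symmetric functions. The claim now follows from
Proposition~\ref{prop:integral}.

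For \(y<0\), the function \(\sin^2\pi\sqrt y\) is negative and increasing. So
each factor of \(\Delta\) that involves a negative variable is positive
almost everywhere. Consider in turn the parts of (4.4) on which no
variable, one variable, or two variables sit at atoms. They give \(Z>0\),
and then
\[
 \operatorname{Res}_{u=\mu}W>0,\qquad
 (\mu-\mu')(\sin^2\pi\mu-\sin^2\pi\mu')\ge0                \tag{4.5}
\]
for all \(\mu,\mu'\) in (4.3).

We deduce (A3), with strict inequality. We may assume \(x_2>s\). Put
\(\delta_i=\dist(x_i-s,\ZZ)\). On the atoms coming from \(x_i\) we have
\(\sin^2\pi\mu=\sin^2\pi\delta_i\). Applying (4.5) to \(x_1-s>x_2-s\) gives
\(\delta_1>\delta_2\), by general position. Let \(\mu_0\in(0,1)\) be the
smallest atom coming from \(x_1\). Applying (4.5) again gives
\(\mu_0>x_2-s\). If \(x_2-s>\frac12\), then
\(\delta_2=1-(x_2-s)>1-\mu_0\ge\delta_1\), a contradiction. Hence
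\(x_2-s=\delta_2<\delta_1\).

It remains to prove (A2). For \(i\ge2\), the number \(N_k(i)\) is even by
Corollary~\ref{cor:first}. Also \(N_c(i)=0\) for \(c>k\), because
\(x_2<s+\frac12\). For \(i=1\), we may assume \(x_1>s\). Write
\(x_1-s=J+\mu_0\) with \(J\in\NN\), and let \(\mu=x_1-s-j\) with
\(0\le j\le J\). Then
\begin{align*}
 \operatorname{Res}_{u=\mu}W
 ={}&\frac{(-1)^j\,\Gamma(-2\mu-j)}{j!\,\Gamma(-2\mu)}\cdot
   \frac{\Gamma(2x_1-j)\,\Gamma(k+j)}{\Gamma(2\mu)}\\
 &\times\prod_{l\ge2}\Gamma(x_1-j\pm x_l)\,\Gamma(k+j-x_1\pm x_l).
\end{align*}
Both fractions are positive. So are the factors \(\Gamma(x_1-j\pm x_l)\),
because \(x_1-j-x_l=\mu-(x_l-s)>0\) by (A3). The sign of the remaining
factors is \(-1\) raised to the power \(\sum_{c\ge k+j}N_c(1)\). By (4.5),
this sum is even for \(0\le j\le J\). For \(j=J+1\) it is zero, since
\[
             x_1+x_2=k+J+\mu_0+(x_2-s)<k+J+1
\]
by (A3). Taking differences shows that every \(N_c(1)\) is even.
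\end{proof}

\section{Reduction to the fundamental cell}
\label{sec:reduction}

For a fixed value of \(x_i\), a smaller coordinate \(x_j\) meets a wall
\(x_i\pm x_j=c\) exactly when \(x_j=|x_i-c|\). Moreover,
\[
           N_c(i)\equiv\#\{j>i:\ x_j>|x_i-c|\}\pmod2 .      \tag{5.1}
\]
Two coordinates smaller than \(s\) never satisfy \(x_i\pm x_j\in k+\NN\).
The deletions of Lemma~\ref{lem:moves} preserve the parity of every
remaining row.

\begin{proposition}\label{prop:suffA}
In the upper block, a generic dominant parameter satisfying
\emph{(A1)--(A3)} is unitary.
\end{proposition}

\begin{proof}
We use only the multiplicities of \(G\), and the fact that \(k\) is an
integer. Scaling \(x_2,\ldots,x_n\) by a factor slightly less than \(1\), we
may assume that (A3) is strict. We may then assume general position. Let
\(p\) be the number of coordinates larger than \(s\), and argue by induction
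on \(n+p\). We will only lower coordinates, so no wall \(x_j\in a+\NN\) is
met. If \(p=0\) or \(n=1\), then \(x\) lies in the fundamental cell.

Let \(p=1\), and put \(x_3=0\) if \(n=2\). By (A2) and (5.1), no number
\(|x_1-c|\) lies in \([x_3,x_2]\). We can therefore lower \(x_2\) to \(x_3\)
without leaving the cell. Now delete the zero coordinate or the equal
pair. The shorter parameter satisfies (A1)--(A3), so \(x\) is unitary by
induction and Lemma~\ref{lem:moves}.

Let \(p\ge2\). By (A3) we have \(x_2<s+\frac12\le k\). Consider the interval
\[
                        Y=(k-x_p,\ x_p],
\]
which is centered at \(s\). We claim that it contains no number
\(|x_i-c|\) with \(i<p\). For \(i=1\), the integrality of \(k\) gives
\[
           |x_1-c|-s\equiv\pm(x_1-s)\pmod{\ZZ},
\]
and the claim follows from (A3). For \(2\le i<p\), the number \(|x_i-c|\) is
either \(k-x_i<k-x_p\), or at least \(k+1-x_i>s+\frac12\). This proves the
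claim.

The even number \(N_k(p)\) counts the coordinates \(x_j\in Y\) with \(j>p\).
If it is positive, lower \(x_{p+1}\) to \(x_{p+2}\). The path stays in \(Y\)
and meets no wall, and we delete the resulting pair. If it is zero, then
\(x_p+x_j<k\) for all \(j>p\). In that case lower \(x_p\) to a point of \(Y\)
just below \(s\); again no wall is met. Both operations preserve
(A1)--(A3) and decrease \(n+p\).
\end{proof}

\begin{proposition}\label{prop:suffB}
In the lower block, a generic dominant parameter satisfying
\emph{(B1)--(B3)} is unitary.
\end{proposition}

\begin{proof}
Assume general position. If \(x_1<\frac12\), then \(x\) is in the fundamental
cell. So let \(x_1>\frac12\).

Suppose first that \(n\le3\), and put \(x_3=0\) if \(n=2\). By (B3), the
coordinates \(x_1,x_2\) lie between the same two consecutive points of
\(\frac12+\NN\), and \(x_3<\frac12\). By (B1), the numbers \(x_1\pm x_3\) and
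\(x_1-x_2\) are less than \(k\). So (B2) gives \(x_1+x_2<k\). We can lower
\(x_3\) to \(0\) and \(x_1\) to \(x_2\) within the cell, and
Lemma~\ref{lem:moves} applies.

The remaining group is \(\SO^*(4n)\), for which \(s=1\) and
\(x_1<s+\frac12\). Define \(p\) as before and induct on \(n+p\). If
\(p\ge1\), use the two operations in the last paragraph of the preceding
proof. The claim about \(Y\) holds, because \(x_1\) now obeys the same bound
as the other coordinates. Since \(Y\subset(\frac12,\frac32)\), no wall
\(x_j\in\frac12+\NN\) is met, and (B1)--(B3) are preserved. If \(p=0\), then
(B3) gives \(\frac12<x_2<x_1<1\). Lower \(x_1\) to \(x_2\) and delete the
pair.
\end{proof}

\section{Consequences}

\begin{proof}[Proof of Theorem A]
Sufficiency is Proposition~\ref{prop:suffA}. Let \(x\) be unitary.
Corollary~\ref{cor:first} gives (A1), and (A2) for \(c=k\). For \(\SU\) and
\(\Sp\), Proposition~\ref{prop:higher} gives the rest. For \(\SO^*(4n+2)\),
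the bound \(x_1<\frac32\) implies (A3), and it implies that \(N_c(i)=0\) for
\(c>k\). For \(E_{6(-14)}\), the bound \(x_1<\frac52\) and the evenness of
\(N_3(1)\) force \(x_1+x_2<3\). This implies (A2) and (A3).
\end{proof}

\begin{proof}[Proof of Theorem B]
Sufficiency is Proposition~\ref{prop:suffB}, and Corollary~\ref{cor:first}
gives (B1) and (B2). Since \(G\) is of tube type, \(K\) acts on the Jordan
determinant of \(\mathfrak p^+\) by a character \(\chi\) that is trivial on
\(M\). It is also trivial on the semisimple groups \(K_i\), \(i<n\). On
\(K_n\) it is a harmonic of degree one. So \(A(x)\) acts on the \(K\)-type
\(\chi^j\) by
\[
       \prod_{i=1}^n\prod_{l=0}^{j-1}
       \frac{\frac12+l-x_i}{\frac12+l+x_i}.
\]
Positivity for every \(j\) is (B3).
\end{proof}

\begin{proof}[Proof of Corollary C]
The bound on \(x_2\) follows from (A3). The graded affine Hecke algebra in
question has type \(B_n\) and walls \(|x_i\pm x_j|=k\) and \(|x_i|=b\). These
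are among the walls of \(G\). Deformation within a cell and
Lemma~\ref{lem:moves} are valid for it as well \cite{BM}. So the proof of
Proposition~\ref{prop:suffA} shows that a generic unitary parameter for
\(G\) is unitary for the algebra.

For \(d\ge3\), take \(x=(k+\frac34,\frac12,0,\ldots,0)\). Then \(x_1<a\le b\),
and \(x_2\) can be lowered to \(0\) without meeting a wall of the algebra.
So \(x\) is unitary for the algebra. It is generic for \(G\), but
\(N_{k+1}(1)=1\).
\end{proof}

\begin{remark}
An irreducible unitary spherical principal series with complex parameter
is unitarily induced from one with real parameter on a Levi subgroup
\cite[Theorem 16.10]{Knapp}. The noncompact simple factors of these Levi
subgroups are in the table, or have real rank one, or have restricted root
system of type \(A\). The last case is covered by \cite{Vogan}, except for
\(E_{6(-26)}\), where a real Hermitian parameter is unitarily induced from
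rank one. Theorems A and B therefore settle complex parameters too.
\end{remark}

\begin{example}[No fixed degree suffices]
For \(n=2\), Theorem A says that \(x_1<a\) and that no point of \(k+\NN\)
separates \(x_1-x_2\) from \(x_1+x_2\). The unitary set is the fundamental
cell together with a chain of triangles along the axis \(x_2=0\); compare
\cite{KS}. Let \(j\ge1\) and \(a>k+j\). The cell
\[
 k+j-1<x_1-x_2<k+j<x_1+x_2<k+j+1,\qquad x_1<a,
\]
is not unitary, and only the wall \(x_1+x_2=k+j\) separates it from a unitary
triangle. By (1.1), the form on this cell is positive on every \(K\)-type
whose \(K_1\)-harmonics have degree at most \(j\). So no test of bounded
degree, such as the symmetric square of \cite{Ci}, works for all \(d\).
\end{example}

\begin{example}[Condition (A3) is needed]
For \(\Sp(5,7)\) we have \(k=2\) and \(a=\frac52\). The parameter
\[
                   x=(2.05,\ 1.4,\ 1.2,\ 0.7,\ 0.3)
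\]
is generic. Its nonzero row lengths are \(N_2(1)=4\), \(N_3(1)=2\) and
\(N_2(2)=2\), so (A1) and (A2) hold. But \(x_2-s=0.4\), while
\(\dist(x_1-s,\ZZ)=0.05\). Hence \(x\) is not unitary.
\end{example}

\end{document}
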